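\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\CLE}{CLE}
\DeclareMathOperator{\CGE}{CGE}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\epsilon}
\newcommand{\U}{\mathbb{U}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\LS}{\mathcal{S}}
\newcommand{\LT}{\mathcal{T}}

\begin{document}

\title{A conformally invariant first-passage percolation\\ on the uniform spanning tree}
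\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We run Wilson's algorithm in a planar lattice domain, starting a loop-erased random walk at rate one from every edge that leaves the current tree. Equivalently, we consider first-passage percolation in which moving towards the root of a uniform spanning tree costs nothing. We prove that the growing cluster converges, with no rescaling of time, to the conformal growth process of $\SLE_2$ excursions of Pete and Wu, answering their question about discrete models. The limit is a deterministic and conformally covariant function of the continuum spanning tree, and it depends on the law of the passage times only through its density at zero. The expected passage time to a vertex equals its effective resistance to the boundary, and the centered passage times converge to a conformally invariant random field.
\end{abstract}

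\section{Introduction}\label{s.intro}

The cluster of a lattice growth model usually remembers the lattice. In first-passage percolation, and in its Markovian special case, the Eden model, the large-scale shape is deterministic and depends on microscopic details. Following a suggestion of Benjamini, Pete and Wu \cite{PW} built a continuum aggregation process from conformally invariant ingredients only. In a simply connected domain, pairs of boundary points arrive as a Poisson process whose intensity is the boundary Poisson kernel. Each pair is joined by a chordal $\SLE_\kappa$, which cuts the domain in two, and the procedure goes on in both pieces. They showed that this {\bf conformal growth of excursions}, $\CGE_\kappa$, exists exactly when $\kappa<4$, and asked whether it is the scaling limit of a discrete model \cite[Question 5.3]{PW}. For $\kappa=2$ they proposed Wilson's algorithm \cite{Wil} as a candidate, and they suggested that the right structure should have a static description as well as a dynamic one. We confirm both predictions.

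Let $\Omega$ be a bounded simply connected domain or, more generally, a bounded open set with connected complement. Let $A_0^\delta\subset\delta\Z^2$ be connected sets, containing all vertices outside a fixed disk, that converge to $\C\setminus\Omega$ in the Hausdorff distance as $\delta\to0$. No regularity is assumed. We grow a cluster $(A^\delta_t,t\ge0)$ from $A_0^\delta$. Every edge $(x,y)$ with $x\in A_t^\delta$ and $y\notin A_t^\delta$ rings at rate one. When it rings, we run a simple random walk from $y$ until it hits the cluster, and add its loop erasure. Adding only $y$ would give the Eden model, so this is {\bf Wilson's algorithm in Eden order}.

\begin{theorem}\label{thm.limit}
As $\delta\to0$, the process $(A_t^\delta,t\ge0)$ converges in law, in the Skorokhod topology associated with the Hausdorff distance, to a process $(K_t,t\ge0)$ whose complement $D_t=\C\setminus K_t$ is $\CGE_2$ in $\Omega$, targeted at all points.
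\end{theorem}

Time is not rescaled, not even by a constant factor.

For the static description, sample a uniform spanning tree $\LT^\delta$ wired at $A_0^\delta$, and orient its edges towards $A_0^\delta$. Give these oriented edges passage time zero, and give all other oriented edges of $\delta\Z^2$ independent exponential passage times of mean one. Let $T^\delta(v)$ be the {\bf first-passage time} from $A^\delta_0$ to $v$. The balls $\{T^\delta\le t\}$ then evolve exactly as the cluster above. By the work of Schramm \cite{Sch} and of Lawler, Schramm and Werner \cite{LSW}, the tree converges to a continuum tree $\LT$ made of $\SLE_2$ curves. Our second result says that, in the limit, the passage times are forgotten, together with all microscopic information about the tree.

\begin{theorem}\label{thm.static}
There is a measurable function $\LT\mapsto(K_t(\LT),t\ge0)$, depending only on $\Omega$, with the following properties.
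\begin{enumerate}
\item[(1)] The pair $(\LT^\delta,A^\delta)$ converges in law to $(\LT,K(\LT))$. In any coupling in which $\LT^\delta\to\LT$ in probability, we have $A^\delta\to K(\LT)$ in probability.
\item[(2)] If $\varphi$ is a conformal map between bounded simply connected domains $\Omega$ and $\Omega'$, then almost surely $D_t(\varphi(\LT))=\varphi(D_t(\LT))$ for all $t$.
\end{enumerate}
\end{theorem}

Thus the continuum tree carries an intrinsic, conformally invariant distance to the boundary, and $\CGE_2$ is the growth of its balls. In the next two statements we fix a coupling as in (1). In contrast with ordinary first-passage percolation, the limit is universal:

\begin{theorem}\label{thm.universal}
Replace the exponential passage times by i.i.d.\ copies of a variable $\zeta\in(0,\infty]$ with $\PP[\zeta\le x]\sim\lambda x$ as $x\downarrow0$, where $0<\lambda<\infty$. Then, for every $t$, the ball of radius $t$ converges in probability to $K_{\lambda t}(\LT)$.
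\end{theorem}

We return to exponential passage times. A macroscopic set is reached in a time of order one, but a given vertex takes much longer. Let $R^\delta(v)$ be the effective resistance between $v$ and $A^\delta_0$, which is $\frac1{2\pi}\log\frac1\delta+O(1)$ in the bulk. Write $\CR(z;D)$ for the conformal radius, seen from $z$, of the component of $D$ containing $z$.

\begin{theorem}\label{thm.field}
For every vertex $v$, we have
\begin{equation}\label{eq.mean}
\E[T^\delta(v)]=R^\delta(v).
\end{equation}
For every $s>0$, the field $T^\delta-R^\delta$ converges in probability in $H^{-s}_{loc}(\Omega)$ to
\[
h=\lim_{t\to\infty}h_t,\qquad\text{where}\quad h_t(z)=t-\frac1{2\pi}\log\frac{\CR(z;\Omega)}{\CR(z;D_t)}.
\]
The limit in $t$ exists in the same sense. The field $h$ is non-degenerate, determined by $\LT$, and conformally invariant.
\end{theorem}

The field $h$ is of the same kind as those in \cite[Theorem 1.5]{PW}. Lyons, Pemantle and Peres \cite{LPP} proved that, in ordinary first-passage percolation with exponential weights, the expected passage time is at least the effective resistance. Identity \eqref{eq.mean}, whose proof works on any finite connected graph, shows that making the tree edges free turns their inequality into an equality.

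The closest relative of Theorem \ref{thm.static} concerns $\CLE_4$. Werner and Wu \cite{WW} constructed a conformally invariant Poissonian exploration of its loops. Kammerer, Kavvadias, Miller and Tian \cite{KKMT} recently proved, through a study of geodesics, that this exploration is determined by the loops and is the ball growth of a metric. Their metric is obtained as a limit of continuum graph distances. Our argument is different, and it gives measurability and lattice convergence at the same time.

The proof rests on an exact formula. On average, attaching the branch of a vertex $y$ lowers the effective resistance between a target $o$ and the cluster by the Green function $G(o,y)$. We compare $A^\delta$ with a second exploration of the same tree, which uses only a bounded number of macroscopic branches per unit time. By the formula, each process alone consumes resistance at unit rate. When the two run together, their rates are harmonic measures of essentially disjoint parts of the boundary of their union. So the union also consumes resistance at unit rate, which forces the two processes to be close. No estimate on loop-erased excursions near a rough boundary is needed. The use of unions of local sets is inspired by \cite{SS}, and the approximation of a Poissonian exploration by small steps by \cite{ShW,WW}.

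\bigskip
\noindent\textbf{Overview of the paper.} In Section \ref{s.prelim}, we collect facts about random walks, spanning trees and $\CGE_2$. In Section \ref{s.growth}, we derive the resistance formula, carry out the comparison, and prove Theorems \ref{thm.limit}--\ref{thm.universal}. In Section \ref{s.field}, we compute the covariance of the passage times and prove Theorem \ref{thm.field}. Section \ref{s.open} lists three open problems.

\section{Preliminaries}\label{s.prelim}

\noindent\textbf{Notation.} The unit disk is $\U$ and the upper half-plane is $\HH$. We fix a large $L$ and let $\LK$ be the set of closed connected subsets of $\C$ that contain $\C\setminus L\U$. It is compact for the Hausdorff distance $d_H$. If $K\in\LK$, every component of $\C\setminus K$ is simply connected. We put $K_0=\C\setminus\Omega$.

A set of vertices of $\delta\Z^2$ is drawn together with all edges and closed faces whose vertices belong to it. It is called a \emph{cluster} if this drawing lies in $\LK$. Every $K\in\LK$ is a limit of clusters. A point of the plane that is used as a vertex stands for the closest vertex, and we often omit the superscript $\delta$. Simple random walk is denoted by $X$, Brownian motion by $W$, and the hitting time of a set $A$ by $\tau(A)$.

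\subsection{Green function and harmonic measure}

Let $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. For a cluster $A$, let $G_A$ be the inverse of $-\Delta$ on the complement of $A$, extended by zero. Then $R_A(v)=G_A(v,v)$ is the effective resistance between $v$ and $A$. A last-exit decomposition gives, for $o\notin A$ and $O\subset A$,
\begin{equation}\label{eq.flux}
\sum_{x\in O}\sum_{y\sim x}G_A(o,y)=\PP_o[X_{\tau(A)}\in O].
\end{equation}

We use two standard facts \cite[Sections 4.4, 4.6 and 6.8]{LL}. The first is the Beurling estimate: the walk from $v$ travels distance $\alpha$ before hitting $A$ with probability at most $C((\dist(v,A)+\delta)/\alpha)^{1/2}$. The second is the formula
\begin{equation}\label{eq.kernel}
G_A(u,v)=\E_u[\mathfrak a(X_{\tau(A)}-v)]-\mathfrak a(u-v),
\end{equation}
where $\mathfrak a(0)=0$ and $\mathfrak a(x)=\frac1{2\pi}\log|x/\delta|+k_0+o(1)$ as $|x/\delta|\to\infty$. In particular, for $u,v\in L\U$,
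\begin{equation}\label{eq.ell}
G_A(u,v)\le C\ell(u,v),\qquad\text{where}\quad\ell(u,v)=\log\frac{10L}{|u-v|+\delta}.
\end{equation}
For $K\in\LK$, let $G_K$ be the Green function of $\C\setminus K$, with singularity $\frac1{2\pi}\log\frac1{|u-v|}$. It is zero unless both arguments lie in the same component.

\begin{proposition}\label{prop.walk}
Suppose that the clusters $A^\delta$ converge to $K$, and that $v^\delta\to v$ and $u^\delta\to u\ne v$. Then:
\begin{enumerate}
\item[(1)] the law of $X_{\tau(A^\delta)}$ started from $v^\delta$ converges to that of $W_{\tau(K)}$ started from $v$;
\item[(2)] $G_{A^\delta}(u^\delta,v^\delta)\to G_K(u,v)$;
\item[(3)] $R_{A^\delta}(v^\delta)-\frac1{2\pi}\log\frac1\delta\to\frac1{2\pi}\log\CR(v;\C\setminus K)+k_0$, the limit being $-\infty$ if $v\in K$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Donsker's theorem, the walk and the Brownian motion can be kept close until they approach $K$. By the Beurling estimate and its continuous version, both are then stopped nearby with high probability. This gives (1). Items (2) and (3) follow from (1) and \eqref{eq.kernel}.
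\end{proof}

\subsection{The uniform spanning tree}\label{ss.ust}

In the uniform spanning tree wired at $A_0$, every vertex $v$ has a unique path $\gamma_v$ to $A_0$, called its \emph{branch}. Suppose that a deterministic cluster $A\supset A_0$ contains the branches of all its vertices, and condition on these branches. The rest of the tree is then a uniform spanning tree wired at $A$. By Wilson's theorem \cite{Wil}, the part of $\gamma_v$ up to $A$ is a loop-erased walk from $v$ to $A$.

Call a random cluster $U\supset A_0$ \emph{local} if it contains the branches of its vertices and each event $\{U=A\}$ is determined by the branches of the vertices of $A$, together with some noise independent of the tree. Summing over the possible values gives the following property.

\begin{quote}
(M) Let $U$ and $U'$ be local. Given the noise, $U$, $U'$ and the branches of their vertices, the rest of the tree is a uniform spanning tree wired at $U\cup U'$.
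\end{quote}

The ball $A_t=\{T\le t\}$ is local, and no edge leaving it is free. Given the tree, each edge $(x,y)$ leaving $A_t$ therefore rings at rate one, and $\gamma_y$ is then added. By (M), the two descriptions of $(A_t)$ in the introduction agree.

\begin{proposition}\label{prop.lerw}
Suppose that $A^\delta\to K$ and $v^\delta\to v\notin K$. Let $\gamma^\delta$ be a loop-erased walk from $v^\delta$ to $A^\delta$. Then $A^\delta\cup\gamma^\delta$ converges in law to $K\cup\eta$. Here $\eta$ is a radial $\SLE_2$ towards $v$ in the component $D$ of $v$, started according to harmonic measure from $v$.
\end{proposition}

\begin{proof}
By \cite[Theorem 3.9]{LSW}, for any sequence of simply connected grid domains whose inradius at the starting point is much larger than the mesh, the image of the reversed loop-erased walk under the uniformizing map converges in law to radial $\SLE_2$ in $\U$ with a uniform starting point. The convergence is uniform up to reparametrization. By Carath\'eodory's kernel theorem, this controls $\gamma^\delta$ in compact subsets of $D$. By the Beurling estimate, with probability tending to one, the walk stays in the union of $D$ and any given neighborhood of $K$.
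\end{proof}

Fix a countable dense set $Q\subset\Omega$. We encode the tree as $\LT^\delta=(\Gamma^\delta_q)_{q\in Q}\in\LK^Q$, where $\Gamma_q^\delta=A_0^\delta\cup\gamma_q$. It converges in law to the continuum tree $\LT=(\Gamma_q)_{q\in Q}$, generated by Wilson's algorithm with radial $\SLE_2$ curves \cite{Sch,LSW}. Let us recall why this holds in our generality. The successive unions $\Gamma^\delta_{q_1}\cup\dots\cup\Gamma^\delta_{q_k}$ converge jointly by Proposition \ref{prop.lerw}. Each limit is a finite forest of simple arcs attached to $\partial\Omega$, since the curves have endpoints even in rough domains \cite[Theorem 1.1]{LSW}. Any subsequential limit of $\Gamma^\delta_{q_k}$ must then consist of $K_0$ and the unique arc from $q_k$ to $\partial\Omega$ in this forest. The law of $\LT$ is conformally invariant, and its parts in different components of $\Omega$ are independent.

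\subsection{The growth process of excursions}

Let $\LS$ be the set of univalent maps $f:\U\to\U$ with $f(0)=0$ and $f'(0)>0$, and put $\capa(f)=-\log f'(0)$. Let $d(f,g)$ be the supremum, over $|z|\le1/2$, of the hyperbolic distance between $f(z)$ and $g(z)$. By Vitali's theorem, $d$ metrizes locally uniform convergence on $\LS$.

\begin{lemma}
For maps in $\LS$, we have
\begin{align}
d(f_1\circ f_2,g_1\circ g_2)&\le d(f_1,g_1)+d(f_2,g_2),\label{eq.comp}\\
d(f,g)&\le C(\capa(g)-\capa(f))\qquad\text{if }g(\U)\subset f(\U).\label{eq.nested}
\end{align}
\end{lemma}

\begin{proof}
Maps in $\LS$ contract the hyperbolic metric and send $\{|z|\le1/2\}$ into itself, which gives \eqref{eq.comp}. For \eqref{eq.nested}, write $g=f\circ k$. The function $1-k(z)/z$ has non-negative real part, and its value at $0$ lies in $[0,\capa(k)]$. Hence its modulus is at most $3\capa(k)$ for $|z|\le1/2$, and $d(f,g)\le d(\mathrm{id},k)\le C\capa(k)$.
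\end{proof}

For a curve $\gamma$ attached to $\partial\U$, let $\Phi_\gamma\in\LS$ be the map onto the component of $0$ in $\U\setminus\gamma$, and write $\capa(\gamma)=\capa(\Phi_\gamma)$. Similarly, fix a target $o\in\Omega$. For $K\in\LK$ with $K\supset K_0$ and $o\notin K$, let $f_K$ be the conformal map from $\U$ onto the component of $o$, with $f_K(0)=o$ and $f_K'(0)>0$. Put
\[
\Phi_K=f_{K_0}^{-1}\circ f_K\in\LS,\qquad\capa(K)=\capa(\Phi_K),
\]
and set $\capa(K)=\infty$ if $o\in K$. Proposition \ref{prop.walk}(3) says that
\begin{equation}\label{eq.capconv}
2\pi\big(R_{A_0^\delta}(o)-R_{A^\delta}(o)\big)\to\capa(K)\qquad\text{whenever }A_0^\delta\subset A^\delta\to K.
\end{equation}

The $\SLE_2$ excursion measure of \cite{PW} is
\[
\mu=\iint_{\partial\U\times\partial\U}H(w,x)\,\mu^{\#}_{w,x}\,dw\,dx,\qquad H(w,x)=\frac1{\pi|w-x|^2},
\]
where $\mu^\#_{w,x}$ is the law of chordal $\SLE_2$ from $w$ to $x$. Take a Poisson point process $(\gamma_s)$ with intensity $\mu\otimes ds$. Let $\Phi_t$ be the composition of the maps $\Phi_{\gamma_s}$, $s\le t$, with the earliest one outermost; it is defined as a limit of finite compositions. Then $\Phi_t(\U)$ is the right-continuous version of $\CGE_2$ targeted at $0$. Other domains and targets are obtained by conformal mapping.

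In the process targeted at all points \cite[Section 3.1]{PW}, two targets use the same excursions up to and including the time when they are separated. Afterwards they evolve conditionally independently. Different components of $\Omega$ are independent from the start.

\begin{lemma}\label{lem.twopi}
We have $\int\capa(\gamma)\,\mu(d\gamma)=2\pi$. In particular, $\E[\capa(\Phi_t)]=2\pi t$.
\end{lemma}

\begin{proof}
Parametrize a chordal $\SLE_2$ by capacity seen from $0$, and let $\vartheta_t$ be the angle between the images of its tip and its target. Then $d\vartheta_t=\sqrt2\,db_t-\cot(\vartheta_t/2)\,dt$, where $b$ is a standard Brownian motion, and $\capa(\gamma)$ is the exit time of $\vartheta$ from $(0,2\pi)$; see \cite[Section 2.2]{PW}. By It\^o's formula, $1-\cos\vartheta_t+t$ is a martingale. Hence $\E[\capa(\gamma)]=1-\cos\vartheta_0=|w-x|^2/2$. Integrating against $H$ gives $2\pi$.
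\end{proof}

\section{Convergence of the growth process}\label{s.growth}

\subsection{The resistance martingale}

Let $Z(A)$ be the number of spanning trees wired at $A$. By the matrix-tree theorem, it is the determinant of $-\Delta$ on the complement of $A$. Jacobi's formula for the minors of an inverse matrix gives, for any set $S$ of vertices outside $A$,
\begin{equation}\label{eq.jacobi}
\det G_A|_S=Z(A\cup S)/Z(A).
\end{equation}

\begin{lemma}\label{lem.det}
Let $\gamma$ be a loop-erased walk from $y$ to $A$, and let $S$ be disjoint from $A$. Then
\[
\E\big[\det G_{A\cup\gamma}|_S\big]=\PP_y[\tau(A)<\tau(S)]\,\det G_A|_S.
\]
In particular, for every vertex $o$,
\begin{equation}\label{eq.drop}
\E\big[R_A(o)-R_{A\cup\gamma}(o)\big]=G_A(o,y).
\end{equation}
\end{lemma}

\begin{proof}
A self-avoiding path $\beta$ from $y$ to $A$ is the branch of $y$ with probability $Z(A\cup\beta)/Z(A)$. If $\beta$ meets $S$, the determinant vanishes. By \eqref{eq.jacobi}, the expectation is therefore
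\[
\sum_{\beta\cap S=\emptyset}\frac{Z(A\cup S\cup\beta)}{Z(A)}=\det G_A|_S\sum_{\beta\cap S=\emptyset}\frac{Z(A\cup S\cup\beta)}{Z(A\cup S)}.
\]
The last sum is the probability that, in the tree wired at $A\cup S$, the branch of $y$ ends in $A$. By Wilson's theorem it equals $\PP_y[\tau(A)<\tau(S)]$. For \eqref{eq.drop}, take $S=\{o\}$ and use $G_A(o,y)=\PP_y[\tau(o)<\tau(A)]R_A(o)$.
\end{proof}

Let $\LL$ be the generator of the finite Markov chain $(A_t)$. Summing Lemma \ref{lem.det} over the edges that leave $A$, we obtain
\begin{equation}\label{eq.gen}
\LL\det G_A|_S=-C_A(S)\det G_A|_S,\qquad C_A(S)=\sum_{x\in A}\sum_{y\sim x}\PP_y[\tau(S)<\tau(A)].
\end{equation}
Here $C_A(S)$ is the effective conductance between $A$ and $S$, which equals $\mathbf1^{T}(G_A|_S)^{-1}\mathbf1$. In particular $\LL R_A(v)=-1_{\{v\notin A\}}$, so that
\begin{equation}\label{eq.mart}
M_t(v)=R_{A_t}(v)+\min(t,T(v))
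\end{equation}
is a martingale. Its terminal value is $T(v)$, which proves \eqref{eq.mean}.

\begin{proposition}\label{prop.tight}
The processes $A^\delta$ are tight in the Skorokhod topology, and their subsequential limits have no fixed discontinuities.
\end{proposition}

\begin{proof}
Fix $\alpha>0$. Suppose that $A\subset A'$ and $d_H(A,A')>\alpha$. In a sufficiently fine finite net of $L\U$, depending only on $\alpha$, there is a point $v$ with $\dist(v,A)\ge\alpha/2$ from which the walk hits $A'$ within distance $\alpha/4$ with probability at least $1/2$. This follows from the Beurling estimate. For small $\delta$ we then have
\[
R_A(v)-R_{A'}(v)=\E_v[G_A(X_{\tau(A')},v)]\ge c>0.
\]
For a bounded stopping time $\sigma$, the martingale \eqref{eq.mart} gives $\E[R_{A_\sigma}(v)-R_{A_{\sigma+b}}(v)]\le b$. Hence $\PP[d_H(A_\sigma,A_{\sigma+b})>\alpha]\le C_\alpha b$. Since $\LK$ is compact, Aldous's criterion \cite{Ald} applies.
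\end{proof}

\subsection{Exploration from a level line of the Green function}\label{ss.aux}

Fix a target $o\in\Omega$ and $\eps>0$, and put $r=e^{-2\pi\eps}$. For a cluster $B$, define
\[
\phi_B=\min\big(G_B(o,\cdot)/\eps,\,1\big),\qquad\rho_B=-\Delta\phi_B\quad\text{outside }B.
\]
As a minimum of superharmonic functions, $\phi_B$ is superharmonic outside $B$, so $\rho_B\ge0$. By summation by parts and \eqref{eq.flux}, the total mass of $\rho_B$ is $\sum_{x\in B}\sum_{y\sim x}\phi_B(y)\le1/\eps$. For every cluster $U\supset B$, Dynkin's formula gives
\begin{equation}\label{eq.dynkin}
\sum_{y\notin U}\rho_B(y)\,G_U(o,y)=\phi_B(o)-\E_o[\phi_B(X_{\tau(U)})].
\end{equation}

The second exploration $(B_s,s\ge0)$ starts from $A_0$ and adds the branch $\gamma_y$ at rate $\rho_{B_s}(y)$. We realize it with noise that does not depend on $\delta$. Let $\theta=(\theta_k)_{k\ge1}$ be i.i.d.\ uniform on $[0,1]$ and let $N$ be a Poisson process of rate one, both independent of the tree and of the passage times. Set $B_{(0)}=A_0$. Given $B_{(k)}$, list the vertices in the support of $\rho_{B_{(k)}}$ in increasing order of $\arg f_{B_{(k)}}^{-1}(y)\in[0,2\pi)$. Assign to them consecutive subintervals of $[0,1]$ of lengths $\eps\rho_{B_{(k)}}(y)$. Let $y_{k+1}$ be the vertex whose interval contains $\theta_{k+1}$, or a fixed vertex of $A_0$ if there is none. Finally, put
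\[
B_{(k+1)}=B_{(k)}\cup\gamma_{y_{k+1}},\qquad B_s=B_{(N(s/\eps))}.
\]
All these clusters are local.

\begin{lemma}\label{lem.aux}
Consider any subsequential limit in law, as $\delta\to0$, of $\big(\LT^\delta,\theta,(y_k^\delta,B^\delta_{(k)})_k\big)$. In the limit, for every $k\ge0$, almost surely $o\notin B_{(k)}$, and the following hold.
\begin{enumerate}
\item[(1)] We have $y_{k+1}=f_{B_{(k)}}(re^{2\pi i\theta_{k+1}})$.
\item[(2)] Given $(B_{(j)},y_{j+1})_{j\le k}$, the set $B_{(k+1)}$ is obtained from $B_{(k)}$ by adding a radial $\SLE_2$ towards $y_{k+1}$, as in Proposition \ref{prop.lerw}.
\item[(3)] If $q_n$ are $Q$-valued measurable functions of $y_{k+1}$ that tend to $y_{k+1}$, then $B_{(k)}\cup\Gamma_{q_n}\to B_{(k+1)}$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $k$. Suppose that $B^\delta\to B$ with $o\notin B$, and let $D$ be the component of $o$. For $\chi\in C_c^\infty(D)$, summation by parts and Proposition \ref{prop.walk}(2) give
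\[
\sum_y\chi(y)\,\eps\rho_{B^\delta}(y)\longrightarrow-\int_D\min(G_B(o,z),\eps)\,\Delta\chi(z)\,dz=\int_0^1\chi\big(f_B(re^{2\pi i\vartheta})\big)\,d\vartheta.
\]
The measures $\eps\rho_{B^\delta}$ have mass at most one, so they converge weakly. Their images under $f_{B^\delta}^{-1}$ converge to the uniform law on the circle of radius $r$. The quantile functions of the argument therefore converge too, which gives (1).

Item (2) follows from (M) and Proposition \ref{prop.lerw}. It implies $o\notin B_{(k+1)}$, since the curve almost surely misses $o$.

For (3), fix $q\in Q$ and $\alpha>0$, and condition on $B=B^\delta_{(k)}$ and $y=y^\delta_{k+1}$. Run Wilson's algorithm first from $y$ and then from $q$. The Beurling estimate bounds the probability that $\gamma_q$ leaves the $\alpha$-neighborhood of $B\cup\gamma_y$. Exchanging $y$ and $q$ gives the reverse bound. Thus
\[
\PP\big[d_H(B^\delta_{(k+1)},B\cup\Gamma^\delta_q)>\alpha\,\big|\,B,y\big]\le C\big((|y-q|+\delta)/\alpha\big)^{1/2}.
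\]
The event is open, so the inequality passes to the limit. Summing over the possible values of $q_n$ proves (3).
\end{proof}

By (1) and (3), the limit is a measurable function of $(\LT,\theta)$ that depends neither on the subsequence nor on the choice of $A_0^\delta$. We denote the resulting continuous-time process by $B^\eps_s=B_s^\eps(\LT,\theta,N)$. It involves only the part of $\LT$ in the component of $o$.

By (1), (2) and conformal invariance, $\Phi^\eps_s:=\Phi_{B^\eps_s}$ is a Poissonian composition of slit maps, the earliest one outermost. The slits have intensity
\[
\nu_\eps=\iint_{\partial\U\times\partial\U}H_\eps(w,x)\,\mu^{\mathrm{rad}}_{w,rx}\,dw\,dx,\qquad H_\eps(w,x)=\frac{1-r^2}{4\pi^2\eps\,|w-rx|^2},
\]
where $\mu^{\mathrm{rad}}_{w,z}$ is the law of radial $\SLE_2$ from $w$ to $z$. The total mass of $\nu_\eps$ is $1/\eps$, and $H_\eps\to H$ pointwise as $\eps\to0$.

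\subsection{From slits to excursions}

For $f\in\LS$ and $p>0$, let
\[
m_p(f)=\sup_{\varrho<1}\frac1{2\pi}\int_0^{2\pi}|f(\varrho e^{i\vartheta})|^p\,d\vartheta=\E_0\big[|W_{\tau(\partial f(\U))}|^p\big].
\]
This quantity is increasing in the domain $f(\U)$, because $|W|^p$ is a submartingale. The second part of the next proposition says that the part of the boundary carrying harmonic measure is renewed instantaneously.

\begin{proposition}\label{prop.slits}
\begin{enumerate}
\item[(1)] The processes $\Phi^\eps$ and $\Phi$ can be coupled so that, for every $t$, $\E[\sup_{s\le t}d(\Phi^\eps_s,\Phi_s)]\to0$ as $\eps\to0$.
\item[(2)] For every $b>0$,
\[
\lim_{p\to\infty}\limsup_{\eps\to0}\E[m_p(\Phi^\eps_b)]=0\qquad\text{and}\qquad\lim_{p\to\infty}\E[m_p(\Phi_b)]=0.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
First, apply \eqref{eq.drop} in a lattice approximation of $\U$, with $y$ close to $rx$. By Proposition \ref{prop.lerw}, \eqref{eq.capconv} and Fatou's lemma, the radial slit towards $rx$ has expected capacity at most $\log(1/r)=2\pi\eps$. Hence
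\begin{equation}\label{eq.nucap}
\int\capa(\eta)\,\nu_\eps(d\eta)\le2\pi.
\end{equation}

Second, we couple slits with excursions. Fix $w\ne x$. Map $\U$ onto $\HH$ so that $w$ goes to $0$, $x$ goes to $\infty$, and the origin goes to a point of modulus one. The image $z$ of $rx$ tends to infinity as $\eps\to0$. Stop both the chordal curve and the radial curve when they reach modulus $|z|^{1/2}$. Let $g$ be the hydrodynamically normalized Loewner map at that time, and $V$ the value of the driving function. By \cite[Theorems 3 and 6]{SW}, radial $\SLE_2$ towards $z$ is chordal $\SLE_2(-4)$ with force point $z$, and the density of the stopped radial curve with respect to the stopped chordal curve is
\[
\frac{\Im g(z)}{\Im z}\cdot\frac{|z|^2}{|g(z)-V|^2}=1+O(|z|^{-1/2}).
\]
The estimate is uniform in the curve, by the standard bounds for hulls of radius $|z|^{1/2}$ \cite[Section 3.4]{Law}. Take a maximal coupling of the stopped curves, and complete them to a slit $\eta$ and an excursion $\gamma$ in $\U$. Let $\beta$ be the common stopped curve if the coupling succeeds, and $\beta=\emptyset$ otherwise. As $\eps\to0$, the Hausdorff distance between $\beta$ and $\gamma$ tends to zero in probability.

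Integrate this coupling against $\min(H,H_\eps)\,dw\,dx$. Pair the remaining mass of $\nu_\eps$, and that of $\mu$, with the empty set, taking $\beta=\emptyset$. This defines a measure $\Pi_\eps$ on triples $(\eta,\gamma,\beta)$ with $\beta\subset\eta\cap\gamma$. Away from the empty set, its first two marginals are $\nu_\eps$ and $\mu$. By Fatou's lemma,
\begin{equation}\label{eq.fatou}
\liminf_{\eps\to0}\int\Psi(\Phi_\beta)\,d\Pi_\eps\ge\int\Psi(\Phi_\gamma)\,d\mu\qquad\text{for }\Psi=\capa\text{ and for }\Psi=1-m_p.
\end{equation}
Now \eqref{eq.nested}, \eqref{eq.nucap}, \eqref{eq.fatou} and Lemma \ref{lem.twopi} give
\[
\int d(\Phi_\eta,\Phi_\gamma)\,d\Pi_\eps\le C\int\big(\capa(\eta)+\capa(\gamma)-2\capa(\beta)\big)\,d\Pi_\eps\longrightarrow0.
\]
Generate $\Phi^\eps$ and $\Phi$ from one Poisson point process with intensity $\Pi_\eps\otimes ds$. Then (1) follows from \eqref{eq.comp}.

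Finally, we prove (2). Let $f$ be the map of a slit with law $\eps\nu_\eps$. This law is rotation invariant, and $|f(z)/z|^p$ is subharmonic. Hence $\E[|f(z)|^p]\le|z|^p\,\E[m_p(f)]$ for all $z\in\U$. Iterating this over a Poisson number of independent maps gives
\[
\E[m_p(\Phi^\eps_b)]\le\exp\Big(-b\int(1-m_p(\Phi_\eta))\,d\nu_\eps\Big).
\]
By monotonicity of $m_p$ and \eqref{eq.fatou}, the lower limit of the integral is at least $\int(1-m_p(\Phi_\gamma))\,d\mu$. As $p\to\infty$, the quantity $1-m_p(\Phi_\gamma)$ increases to the harmonic measure of $\gamma$ seen from $0$. This is at least $|w-x|/2\pi$, since $\gamma$ separates $0$ from one of the two arcs between its endpoints. As $\iint|w-x|H(w,x)\,dw\,dx=\infty$, the first limit in (2) follows. The second follows from the first, from (1), and from the lower semicontinuity of $m_p$.
\end{proof}

\subsection{Comparison of the two explorations}

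We now run $A^\delta$ and $B^\delta$ on the same tree, and define
\[
F(t,s)=\E\big[R_{A_0}(o)-R_{A_t\cup B_s}(o)\big].
\]
This function depends on $\delta$ and $\eps$, and it is increasing in each variable. The following is the key estimate of the paper.

\begin{proposition}\label{prop.compare}
For every $t>0$, both $F(t,0)$ and $F(0,t)$ tend to $t$ as $\delta\to0$, and
\[
\limsup_{\eps\to0}\,\limsup_{\delta\to0}F(t,t)\le t.
\]
\end{proposition}

\begin{proof}
First, we differentiate $F$. Given the tree, $A$ and $B$ are independent finite Markov chains, so $F$ is smooth. Let $U=A_t\cup B_s$, and let $X$ be an independent walk from $o$. If an edge $(x,y)$ with $x\in A_t$ rings, or if $B$ chooses the vertex $y$, then $U$ becomes $U\cup\gamma_y$. By (M) and \eqref{eq.drop}, this lowers the resistance by $G_U(o,y)$ in conditional expectation. Using \eqref{eq.flux} and \eqref{eq.dynkin}, we get
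\begin{align}
\partial_tF(t,s)&=\PP\big[o\notin U,\ X_{\tau(U)}\in A_t\big],\label{eq.dt}\\
\partial_sF(t,s)&=\E\big[\phi_{B_s}(o)-\phi_{B_s}(X_{\tau(U)})\big].\label{eq.ds}
\end{align}
Both derivatives are at most one. Since $R_{A_0}(o)\to\infty$, Markov's inequality shows that $R_U(o)\to\infty$ in probability. Hence $o\notin U$ and $\phi_{B_s}(o)=1$ with probability tending to one. This proves the claims about $F(t,0)$ and $F(0,t)$.

Write $g_s=G_{B_s}(o,\cdot)$. Since $\phi_{B_s}=1$ wherever $g_s\ge\eps$, adding \eqref{eq.dt} and \eqref{eq.ds} gives
\begin{equation}\label{eq.sum}
(\partial_t+\partial_s)F(t,s)\le1+\PP[E_{t,s}],\qquad E_{t,s}=\big\{\tau(A_t)\le\tau(B_s),\ g_s(X_{\tau(A_t)})<\eps\big\}.
\end{equation}

Second, we bound the error term. Fix $b>0$. The event $E_{t,s}$ is contained in the union of
\[
E'_{t,s}=\big\{\tau(B_{s+b})<\tau(A_t)\le\tau(B_s)\big\}\quad\text{and}\quad E''_s=\big\{X\text{ visits }\{g_s<\eps\}\text{ by time }\tau(B_{s+b})\big\}.
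\]
The function $s\mapsto\tau(B_s)$ is non-increasing. So, for each $t$ and each realization, the set of $s$ for which $E'_{t,s}$ occurs has length at most $b$. Thus
\begin{equation}\label{eq.Eprime}
\int_0^\infty\PP[E'_{t,s}]\,ds\le b.
\end{equation}

The event $E''_s$ does not involve $A$ at all. Since $g_s$ is superharmonic outside $B_s$, the strong Markov property at the first visit to $\{g_s<\eps\}$ and Jensen's inequality give
\[
\PP[E''_s]\le e^{2\pi p\eps}\,\E\big[\exp\big(-2\pi p\,g_s(X_{\tau(B_{s+b})})\big)\big].
\]
By Lemma \ref{lem.aux} and Proposition \ref{prop.walk}, the expectation converges to its continuum counterpart as $\delta\to0$. In the continuum, $e^{-2\pi g_s}=|f_{B^\eps_s}^{-1}|$, and $f_{B_s^\eps}^{-1}\circ f_{B^\eps_{s+b}}$ has the law of $\Phi^\eps_b$. Hence the limit is $\E[m_p(\Phi^\eps_b)]$. Letting $\eps\to0$ and then $p\to\infty$, Proposition \ref{prop.slits}(2) yields
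\begin{equation}\label{eq.Esecond}
\lim_{\eps\to0}\,\limsup_{\delta\to0}\int_0^t\PP[E''_s]\,ds=0.
\end{equation}

Finally, we integrate \eqref{eq.sum} along diagonals. For $u\ge0$, since $F(u,0)\le u$,
\[
F(t,t)\le F(t+u,t)\le u+t+\int_0^t\PP[E_{u+s,s}]\,ds.
\]
Average this over $u\in[0,a]$. The points $(u+s,s)$ range over a subset of $[0,t+a]\times[0,t]$, so \eqref{eq.Eprime} gives
\[
F(t,t)\le t+a+\frac{(t+a)\,b}{a}+\int_0^t\PP[E''_s]\,ds.
\]
Take $a=\sqrt b$, apply \eqref{eq.Esecond}, and let $b\to0$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm.limit} and \ref{thm.static}}

\begin{proof}[Proof of Theorem \ref{thm.static}]
By Proposition \ref{prop.tight}, we may consider a subsequential limit $(\LT,K)$ of $(\LT^\delta,A^\delta)$. Let $(\theta,N)$ be independent of it. Fix $o\in\Omega$ and $t>0$. By Lemma \ref{lem.aux}, along the same subsequence, $(\LT^\delta,A_t^\delta,B_t^\delta)$ converges in law to $(\LT,K_t,B_t^\eps(\LT,\theta,N))$.

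By \eqref{eq.capconv} and Fatou's lemma, $\capa(K_t\cup B_t^\eps)$ has finite expectation. In particular, $o\notin K_t$ almost surely. Apply Fatou's lemma again, now to the non-negative differences of resistances:
\[
\E\big[2\capa(K_t\cup B^\eps_t)-\capa(K_t)-\capa(B^\eps_t)\big]\le2\pi\limsup_{\delta\to0}\big(2F(t,t)-F(t,0)-F(0,t)\big).
\]
By Proposition \ref{prop.compare}, the right side tends to zero with $\eps$. Comparing each of the two sets with their union through \eqref{eq.nested}, we conclude that
\begin{equation}\label{eq.main}
\lim_{\eps\to0}\E\big[d(\Phi_{K_t},\Phi_{B^\eps_t})\big]=0.
\end{equation}

Let $D_t^o$ be the component of $o$ in $\C\setminus K_t$. By \eqref{eq.main}, it is a function of $(\LT,\theta,N)$. Since $(\theta,N)$ is independent of $(\LT,K)$, it is in fact a function of $\LT$ alone. This function depends neither on the subsequence nor on $A_0^\delta$, because the same is true of $B^\eps$. We have $\C\setminus K_t=\bigcup_{o\in Q}D_t^o$, and $K$ is right-continuous. So the whole process is a fixed function $K(\LT)$, and $(\LT^\delta,A^\delta)$ converges in law.

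If $\LT^\delta\to\LT$ in probability, then every limit point in law of $(\LT,K(\LT),\LT^\delta,A^\delta)$ is of the form $(\LT,K(\LT),\LT,K(\LT))$. This gives convergence in probability and proves (1).

For (2), index the tree in $\Omega'$ by $\varphi(Q)$. This is harmless, because by Lemma \ref{lem.aux}(3), enlarging the countable set does not change $B^\eps$. By Lemma \ref{lem.aux}(1) and (3), $\varphi$ maps the exploration of $\LT$ targeted at $o$ to the exploration of $\varphi(\LT)$ targeted at $\varphi(o)$, with all $\theta_k$ shifted modulo one by $\arg\varphi'(o)/2\pi$. The shift preserves the law of the noise, so (2) follows from \eqref{eq.main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.limit}]
It remains to identify the law of $K$. By \eqref{eq.main} and Proposition \ref{prop.slits}(1), for every $o\in\Omega$, the process $(D_t^o,t\ge0)$ is $\CGE_2$ targeted at $o$. We must check that these processes are coupled correctly.

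Let $P_{K_0}$ be the law of $K$ started from $K_0$. We have proved convergence to $P_{K_0}$ for every $K_0\in\LK$ and every sequence of clusters tending to it. A diagonal argument shows that $K_0\mapsto P_{K_0}$ is continuous, and the Markov property of $A^\delta$ passes to the limit. Thus $K$ is a Feller process, hence strong Markov. By \eqref{eq.main}, the evolution in a component of $\C\setminus K_0$ is a function of the tree in that component. Consequently, after any stopping time, the different components evolve independently.

Now let $z,w\in Q$ lie in the same component of $\Omega$, and let
\[
\sigma=\inf\{t:w\notin D_t^z\}=\inf\{t:z\notin D^w_t\}.
\]
This time is finite by \cite[Corollary 4.4]{PW}. Before $\sigma$, the domains $D_t^z$ and $D_t^w$ coincide. At time $\sigma$ they are disjoint, by right-continuity. Let $\widetilde D$ be the component of $w$ in the interior of $\big(\bigcap_{t<\sigma}D_t^z\big)\setminus D^z_\sigma$. It is a function of the path $D^z$, and $D_\sigma^w\subset\widetilde D$.

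In the coupling of \cite[Proposition 3.4]{PW}, the set $\widetilde D$ is exactly the domain of the process targeted at $w$ at time $\sigma$. Indeed, it is the other side of the separating excursion or, should no excursion arrive at time $\sigma$, the left limit of that process. Since our $D^z$ and $D^w$ each have the correct law, $\widetilde D$ and $D^w_\sigma$ have the same law. One contains the other, so they are equal almost surely.

Therefore, for any finite set of targets in one component, all their domains are determined by the path of the first target, up to and including the first separation time, in the same way as in $\CGE_2$. After that time the resulting groups of targets evolve independently. Induction on the number of targets identifies the joint law.
\end{proof}

\subsection{Other passage times}

\begin{proof}[Proof of Theorem \ref{thm.universal}]
By scaling, assume $\lambda=1$. Write each passage time $\zeta$ as a non-decreasing function of an exponential variable $\xi$ of mean one. Then $\zeta/\xi\to1$ as $\xi\to0$. Given $\alpha\in(0,1)$, we can therefore choose $a>0$ such that
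\[
(1-\alpha)\,\xi^{\mathrm{fast}}\le\zeta\le(1+\alpha)\,\xi^{\mathrm{slow}},\qquad\xi^{\mathrm{fast}}=\min(\xi,2a),\qquad\xi^{\mathrm{slow}}=\begin{cases}\xi,&\xi\le2a,\\\infty,&\xi>2a.\end{cases}
\]
The corresponding balls satisfy $A_t^{\mathrm{slow}}\subset A_t\subset A^{\mathrm{fast}}_t$. The ball of radius $t$ for $\zeta$ lies between $A^{\mathrm{slow}}_{t/(1+\alpha)}$ and $A^{\mathrm{fast}}_{t/(1-\alpha)}$. As $K$ has no fixed discontinuities, it suffices to prove that $A^*_t\to K_t(\LT)$, where $A^*$ is either of the two modified processes. This will follow from
\begin{equation}\label{eq.star}
\E\big[R_{A_0}(o)-R_{A^*_t}(o)\big]\to t\qquad\text{for all }o\in Q.
\end{equation}
Indeed, the same limit holds for $A_t$. By \eqref{eq.capconv} and Fatou's lemma, any joint limit of the nested sets $A_t$ and $A^*_t$ then has equal capacities from every $o\in Q$. So the two limiting sets coincide.

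We prove \eqref{eq.star} for $t\le na$ by induction on $n$. For $n=1$ the three processes agree. Let $na\le t\le(n+1)a$, and put
\[
O=A^*_{(n-1)a},\qquad\omega=\PP\big[X_{\tau(A^*_{na})}\in O\big],
\]
where $X$ is an independent walk from $o$. By the induction hypothesis and Proposition \ref{prop.walk}(1),
\[
\limsup_{\delta\to0}\omega\le\PP\big[W_{\tau(K_{na})}\in K_{(n-1)a}\big]\le\E[m_p(\Phi_a)]\qquad\text{for every }p.
\]
Thus $\omega\to0$, by Proposition \ref{prop.slits}(2).

We split the expected decrease of the resistance during $(na,t]$ according to the edge $(x,y)$ that rings, treating simultaneous rings one at a time. An edge with $x\in O$ rings at most once. By \eqref{eq.drop}, it contributes at most $G_{A^*_{na}}(o,y)$. By \eqref{eq.flux}, these edges together contribute at most $\omega$.

An edge with $x\notin O$ has been exposed for a time less than $2a$, so it still rings at rate one. By \eqref{eq.drop} and \eqref{eq.flux}, these edges contribute
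\[
\int_{na}^t\PP\big[o\notin A^*_s,\ X_{\tau(A_s^*)}\notin O\big]\,ds.
\]
In particular, the total expected decrease is bounded, so $\PP[o\in A_t^*]\to0$. If the walk first hits $A^*_s$ in $O$, it also first hits $A^*_{na}$ in $O$. Hence the integrand is at least $1-\omega-\PP[o\in A^*_t]$, and the integral tends to $t-na$. This completes the induction.
\end{proof}

\section{Convergence to a limiting field}\label{s.field}

\subsection{The covariance of the passage times}

Recall the martingales $M_t(v)$ from \eqref{eq.mart}, and $\ell$ from \eqref{eq.ell}.

\begin{proposition}\label{prop.cov}
For all vertices $u,v\in L\U$ and all $t\ge0$,
\begin{equation}\label{eq.cov}
\E\big[(T(u)-M_t(u))(T(v)-M_t(v))\big]=2\int_t^\infty\E[G_{A_s}(u,v)]\,ds-\E\big[G_{A_t}(u,v)^2\big].
\end{equation}
This quantity lies between $0$ and $C\ell^2e^{-ct/\ell}$, where $\ell=\ell(u,v)$ and the constants do not depend on $\delta$.
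\end{proposition}

\begin{proof}
Abbreviate $R_u=R_A(u)$, $R_v=R_A(v)$ and $G=G_A(u,v)$. Formula \eqref{eq.gen} with $S=\{u,v\}$ reads
\[
\LL(R_uR_v-G^2)=-R_u1_{\{v\notin A\}}-R_v1_{\{u\notin A\}}+2G.
\]
If $u=v$, or if one of the vertices lies in $A$, both sides vanish. The predictable covariation of $M(u)$ and $M(v)$ therefore has density
\[
\LL(R_uR_v)-R_u\LL R_v-R_v\LL R_u=\LL(G^2)+2G.
\]
This density is non-negative, because both resistances decrease at every jump. Integrating it over $[t,\infty)$ gives \eqref{eq.cov} and the lower bound.

For the upper bound, apply Wilson's theorem to the tree wired at $A\cup\{u\}$. Together with \eqref{eq.jacobi}, it gives
\[
G_A(u,v)=R_A(u)\,\PP_v[\tau(u)<\tau(A)]=\sum_\beta\det G_A|_\beta,
\]
where $\beta$ runs over the self-avoiding paths from $v$ to $u$ that avoid $A$. Let $n=\|u-v\|_\infty/\delta$. Each $\beta$ contains vertices $x_0,\dots,x_n$ with $|x_i-x_j|\ge\delta|i-j|$. The resistance $1/C_A(\beta)$ is at most the Green energy of any probability measure on $\beta$. So, by \eqref{eq.ell},
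\[
\frac1{C_A(\beta)}\le\frac1{(n+1)^2}\sum_{i,j}G_A(x_i,x_j)\le C\ell(u,v).
\]
Now \eqref{eq.gen} yields $\LL G\le-(c/\ell)\,G$. Hence $\E[G_{A_s}(u,v)]\le C\ell e^{-cs/\ell}$, and we integrate in $s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.field}}

Identity \eqref{eq.mean} was proved after \eqref{eq.mart}. Put $h^\delta=T^\delta-R^\delta$ and $h_t^\delta=M_t-M_0$, both extended to the plane by their value at the closest vertex. Fix $\chi\in C_c^\infty(\Omega)$. We may assume $s<1$.

The squared $H^{-s}$ norm is a quadratic form whose kernel lies between $0$ and $C|z-w|^{2s-2}$. Put $\ell_0=\log(20L/|z-w|)$, which bounds $\ell$ at the vertices closest to $z$ and $w$. By Proposition \ref{prop.cov},
\begin{equation}\label{eq.tail}
\sup_\delta\E\big[\|\chi(h^\delta-h^\delta_t)\|^2_{H^{-s}}\big]\le C\iint_{\Omega\times\Omega}|z-w|^{2s-2}\,\ell_0^2\,e^{-ct/\ell_0}\,dz\,dw.
\end{equation}
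The right side is finite for $t=0$ and tends to zero as $t\to\infty$.

Next, fix $t$ and $z\in\Omega$. By Theorem \ref{thm.static} and \eqref{eq.capconv}, the non-negative variables $R_{A_0}(z)-R_{A_t}(z)$ converge in probability to $t-h_t(z)$. Their means are at most $t$, and the limit has mean exactly $t$ by Lemma \ref{lem.twopi}. So the convergence holds in $L^1$. Since also $\PP[T(z)\le t]\to0$, we obtain $h_t^\delta(z)\to h_t(z)$ in $L^1$.

As $\E[|h_t^\delta(z)|]\le2t$, dominated convergence gives $\E[\|\chi(h_t^\delta-h_t)\|_{L^1}]\to0$. Hence $\chi h_t^\delta\to\chi h_t$ in probability in $H^{-2}$. By \eqref{eq.tail} with $s/2$ in place of $s$, these fields are bounded in $L^2(\PP;H^{-s/2})$. By interpolation, they converge in probability in $H^{-s}$.

Combining this with \eqref{eq.tail}, we see that $\chi h_t$ as $t\to\infty$, and $\chi h^\delta$ as $\delta\to0$, are both Cauchy in probability in $H^{-s}$ and have the same limit. This defines $h$.

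Each $h_t$ is determined by $\LT$ and, by Theorem \ref{thm.static}(2), transforms as a function under conformal maps. The same is then true of $h$. Finally, $\langle h_t,\chi\rangle$ is a centered martingale, by the Markov property of $K$ and Lemma \ref{lem.twopi}, and it is bounded in $L^2$ by \eqref{eq.tail}. If $h$ were deterministic, every $h_t$ would thus vanish. This is not the case, since $h_t(z)$ is a non-trivial L\'evy process in $t$. \qed

\section{Open questions}\label{s.open}

Theorem \ref{thm.universal} does not cover constant passage times, for which the distance is a deterministic function of the discrete tree. Time must then be rescaled, and we expect a logarithmic factor.

\begin{question}[Graph distance]
Give passage time one to every edge that is not free. Do the balls of radius $t\log(1/\delta)$ converge to $K_{ct}(\LT)$ for some constant $c$?
\end{question}

Our comparison controls the balls, but says nothing about the optimal paths.

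\begin{question}[Geodesics]
Do the geodesics from the boundary to a macroscopic set have a scaling limit? If so, is it determined by $\LT$, and what is its dimension?
\end{question}

Finally, the resistance formula is special to spanning trees.

\begin{question}[Other values of $\kappa$]
Is $\CGE_\kappa$ the scaling limit of a natural lattice model for some $\kappa\ne2$?
\end{question}

\end{document}
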